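# Optimal variational Carleson embeddings and a law of the iterated logarithm for partial Fourier integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $p',q'>1$ we find the largest symmetric sequence space on which the variational mass embedding into iterated outer $L^p$ spaces is bounded. It is $\ell^{q'}$ for $q'<2$, and a space defined by Brownian motion for $q'\ge2$. The critical case implies that $n$ disjoint increments of the partial Fourier integrals of an $L^2$ function add up to $o(\sqrt n\log\log n)$ almost everywhere. This rate is optimal even for continuous functions.

## 1. Introduction

The objects studied here are the partial Fourier integrals and their variation,
$$\mathcal C_Jf(z)=\int_J\widehat f(\xi)e^{i\xi z}\,d\xi,\qquad \mathcal V^{\mathcal E}f(z)=\sup\big\|(\mathcal C_{J_k}f(z))_k\big\|_{\mathcal E}.$$
The supremum runs over finite families of disjoint bounded intervals. The norm $\mathcal E$ is *symmetric*: it is invariant under permutations and under changes of phase of the entries. Such norms are defined on finite sequences and extended by taking the supremum over truncations. We write $\mathcal V^r$ and $\mathcal V^{r,w}$ when $\mathcal E$ is $\ell^r$ or the Lorentz space $\ell^{r,w}$.

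Oberlin, Seeger, Tao, Thiele and Wright [OSTTW, Theorem 1.2] proved that for $2<r<\infty$
$$\mathcal V^r:L^p\to L^p\quad(r'<p<\infty),\qquad \mathcal V^r:L^{r',1}\to L^{r',\infty}.\tag{1.1}$$
Uraltsev [U] derived the first bound from an embedding theorem for iterated versions of the outer $L^p$ spaces of Do and Thiele [DT]. That embedding led to sparse bounds [DDU] and to Banach-valued bounds [AU], again with $r>2$. Fragkos and Krause [FK] found the sharp growth as $r\downarrow2$ for a different variation, taken in the truncation parameter with the modulation held fixed.

We give the optimal form of the embedding theorem of [U]. We then use it to describe the variational Carleson operator at $r=2$.

### 1.1. The variational mass embedding

Let $\mathbb X=\mathbb R\times\mathbb R\times\mathbb R^+$. Fix $b,d,\epsilon>0$ and $0<d'<d''$ subject to (2.1) below. *Left truncated wave packets* are functions
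$$\Psi^{c_-,c_+}_{y,\eta,t}(z)=t^{-1}e^{i\eta(z-y)}\phi^{c_-,c_+}_{y,\eta,t}\Big(\frac{z-y}t\Big),\qquad (y,\eta,t)\in\mathbb X,\quad c_-<c_+\le+\infty.$$
The profiles $\phi$ have spectrum in $(-b,b)$, and $\phi$ and $t^{-1}\partial_{c_\pm}\phi$ lie in a fixed bounded subset of the Schwartz class. The packet equals $\Psi^{c_-,+\infty}_{y,\eta,t}$ when $t(c_+-\eta)>d''$, and it vanishes unless
$$|t(\eta-c_-)-d|<\epsilon,\qquad t(c_+-\eta)>d'.\tag{1.2}$$
Right truncated packets are obtained by reflecting the frequency axis.

Given a Borel stopping sequence $\mathfrak c_k(z)\le\mathfrak c_{k+1}(z)$, the embedding of $\mathfrak a=(\mathfrak a_k)_{k\in\mathbb Z}$ is
$$\mathbb A(y,\eta,t)=\sup_\Psi\Big|\int_{\mathbb R}\sum_k\mathfrak a_k(z)\Psi^{\mathfrak c_k(z),\mathfrak c_{k+1}(z)}_{y,\eta,t}(z)\,dz\Big|.$$
We ask when the bound
$$\|\mathbb A\|_{L^{p'}\mathsf L^{q'}(S_m)}\lesssim\|\mathfrak a\|_{L^{p'}(\mathcal E)}\tag{1.3}$$
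holds for every bounded set of profiles, uniformly in $\mathfrak c$. The norm on the left is recalled in Section 2. The main result of [U], its Theorem 1.3, gives (1.3) for $\mathcal E=\ell^{r'}$ with $r'<2$, $p'>1$ and $q'>r'$.

Let $X$ be a real Brownian motion, and let $X(J)$ be its increment over $J$. Define the symmetric norm
$$\|a\|_{\mathcal B}=\mathbb E\,\sup\Big\{\sum_k|a_k||X(J_k)|:\ J_k\subset[0,1]\text{ disjoint intervals}\Big\}.$$
Put $\mathcal E_{q'}=\ell^{q'}$ for $1<q'<2$ and $\mathcal E_{q'}=\mathcal B$ for $2\le q'\le\infty$.

**Theorem 1.1** (Optimal mass embedding). *Let $p',q'\in(1,\infty]$ and let $\mathcal E$ be a symmetric norm. Then (1.3) holds if and only if $\|\cdot\|_{\mathcal E_{q'}}\lesssim\|\cdot\|_{\mathcal E}$. In that case also $\|\mathbb A\|_{L^{1,\infty}\mathsf L^{q'}(S_m)}\lesssim\|\mathfrak a\|_{L^1(\mathcal E)}$.*

We will see that $\ell^{2,w}\subset\mathcal B\subsetneq\ell^2$ for $w<2$. Thus the strong bound holds at the endpoint $q'=r'$ for $1<r'<2$. At $r'=2$ it holds for $\ell^{2,w}$ exactly when $w<2$ and $q'\ge2$.

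### 1.2. The variational Carleson operator

Let
$$\mathcal K_nf(z)=\sup\sum_{k=1}^n|\mathcal C_{J_k}f(z)|,$$
with the supremum over $n$ disjoint intervals. For $f\in L^2$, (1.1) gives $\mathcal K_nf(z)=O(n^{1/2+\delta})$ almost everywhere for each $\delta>0$. The bound $O(\sqrt n)$ is equivalent to the finiteness of the weak $2$-variation $\mathcal V^{2,\infty}f(z)$. Brownian paths satisfy this bound, but partial Fourier integrals need not.

**Theorem 1.2** (Law of the iterated logarithm). *Let $\omega:\mathbb N\to[1,\infty)$ be nondecreasing, and put*
$$\mathcal W_\omega f=\sup_n\frac{\mathcal K_nf}{\sqrt n\,\omega(n)}.$$

1. *If $\liminf\omega(n)/\log\log n>0$, then $\mathcal W_\omega$ is of weak type $(2,2)$ and bounded on $L^p$ for $2<p<\infty$.*
2. *Otherwise there is a continuous $f$ supported in $[0,1]$ with $\mathcal W_\omega f=\infty$ almost everywhere on $[0,1]$.*

Since $\mathcal K_nf\le\|\widehat f\|_1$, density gives $\mathcal K_nf(z)=o(\sqrt n\log\log n)$ almost everywhere for $f\in L^p$, $2\le p<\infty$. We also settle weak type on the whole Lorentz scale.

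**Theorem 1.3.** *Let $1<p,r<\infty$ and $1\le w\le\infty$. Then $\mathcal V^{r,w}$ is of weak type $(p,p)$ if and only if either $r>\max(2,p')$, or $r=p'>2$ and $w>p$.*

### 1.3. Structure of the paper

Sections 2 and 3 set up the outer measures and state the results we take from [U]. Section 4 contains the central estimate, a Bessel inequality for $\mathbb A$. Section 5 proves Theorem 1.1. The two parts of Theorem 1.2 are proved in Sections 6 and 7, and Theorem 1.3 in Section 8.

### 1.4. Notation

The Fourier transform is normalized so that $\mathcal C_{\mathbb R}f=f$. We write $B_s(x)=(x-s,x+s)$, $B_s=B_s(0)$, $\phi_{\eta,t}(z)=t^{-1}e^{i\eta z}\phi(z/t)$ and $e(x)=e^{2\pi ix}$. Let $W_t(z)=t^{-1}(1+|z/t|^2)^{-N_0}$ with $N_0$ large and fixed. The uncentered maximal function is $M$, and $M_2f=(M|f|^2)^{1/2}$.

Let $\kappa_n(a)$ be the sum of the $n$ largest $|a_k|$. For $1<r<\infty$, Hardy's inequality gives
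$$\|a\|_{\ell^{r,w}}\approx\big\|\big(2^{-l/r'}\kappa_{2^l}(a)\big)_{l\ge0}\big\|_{\ell^w}.\tag{1.4}$$
The quantities $\mathcal V^{\mathcal E}f(z)$ are lower semicontinuous in $f\in L^p$, so their bounds extend from dense classes by Fatou's lemma.

## 2. Outer measures on time-frequency space

As in [U], fix bounded open intervals $\Theta^{(i)}\subset\Theta$ with
$$\overline{B_b}\subset\Theta^{(i)}\subset\overline{B_{d'}},\qquad\overline{B_\epsilon(\pm d)}\subset\Theta\setminus\Theta^{(i)}.\tag{2.1}$$
Strips and tents are the sets
$$D(x,s)=\{|y-x|<s,\ t<s\},\qquad T(x,\xi,s)=D(x,s)\cap\{t(\eta-\xi)\in\Theta\}.$$
The interior part $T^{(i)}$ is defined with $\Theta^{(i)}$ in place of $\Theta$. We write $I_T=B_s(x)$, $\xi_T=\xi$ and $s_T=s$. The outer measures $\mu(E)$ and $\nu(E)$ are the infima of $\sum s_j$ over countable covers of $E$ by tents and by strips, respectively. Lebesgue norms on $\mathbb X$ refer to $dy\,d\eta\,dt$.

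The sizes are
$$\|G\|_{S^2}=\sup_Ts_T^{-1/2}\|G\|_{L^2(T)},\qquad \|G\|_{S^1}=\sup_Ts_T^{-1}\|G\|_{L^1(T^{(i)})},$$
$$\|G\|_{S_m}=\|G\|_{S^2}+\|G\|_{S^1},\qquad\|G\|_{S_e}=\sup_Ts_T^{-1/2}\|G\|_{L^2(T\setminus T^{(i)})}+\sup|G|.$$
For a size $S$ put
$$\mu(\|G\|_S>\lambda)=\inf\{\mu(E):\|G1_{\mathbb X\setminus E}\|_S\le\lambda\}.$$
The quasi-norms $L^q(S)$ and $L^{q,\infty}(S)$ are built from this distribution function in the usual way. The iterated quasi-norm $L^p\mathsf L^q(S)$ is built in the same way from $\nu$ and the size
$$\|G\|_{\mathsf L^q(S)}=\sup_{x,s}s^{-1/q}\|G1_{D(x,s)}\|_{L^q(S)}.$$
We use the outer Hölder inequalities [U, §2.1.2]
$$\iiint|FG|\lesssim\|F\|_{L^q(S_e)}\|G\|_{L^{q'}(S_m)},\qquad\iiint|FG|\lesssim\|F\|_{L^p\mathsf L^q(S_e)}\|G\|_{L^{p'}\mathsf L^{q'}(S_m)}.\tag{2.2}$$
We also need two general facts. For the second, compare [Fr].

**Lemma 2.1.** *If $1\le u\le q\le\infty$, then $\|G\|_{\mathsf L^q(S_m)}\lesssim\|G\|_{\mathsf L^u(S_m)}$.*

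*Proof.* Normalize the right side to be $1$. It suffices to show that $\sigma=\|G\|_{S_m}\lesssim1$, since then only levels $\lambda\lesssim1$ contribute. By monotone convergence we may take $G$ bounded and compactly supported, so that $\sigma<\infty$.

Fix $T=T(x,\xi,s)$. By Chebyshev's inequality, $G1_T$ has size at most $C$ outside tents $T(x_j,\xi_j,s_j)$ with $\sum s_j\le s/100$. Their intersections with $T$ and $T^{(i)}$ lie in $T(x_j,\xi,s_j)$ and $T^{(i)}(x_j,\xi,s_j)$, respectively. Hence $\sigma\le 2C+\sigma/10+\sigma/100$. ∎

**Lemma 2.2.** $\|G\|_{L^2(S^2)}\lesssim\|G\|_{L^2(\mathbb X)}$.

*Proof.* Let $m$ be the finite measure with density $|G|^2$. For $\lambda>0$, Zorn's lemma gives a maximal family $\mathcal T$ of tents with $\lambda^2\sum_{\mathcal T}s_T\le m(\bigcup\mathcal T)$. Outside its union, the $S^2$ size is at most $\lambda$.

Apply this with $\lambda=2^n$ for $n=n_0,n_0-1,\dots$, each time to the part of $m$ not yet removed. Then $\sum_n4^n\sum_{\mathcal T_n}s_T\le m(\mathbb X)$ and $\mu(\|G\|_{S^2}>2^n)\le\sum_{l=n}^{n_0}\sum_{\mathcal T_l}s_T$. Multiply by $4^n$, sum over $n\le n_0$, and let $n_0\to\infty$. ∎

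## 3. Wave packets and the auxiliary embedding

The packets need no regularity in $(y,\eta,t)$. By separability, the supremum defining $\mathbb A$ is therefore attained up to a factor $2$ by Borel families of left and right packets. By symmetry we fix a Borel family of left packets and study the linear expression
$$A(\mathfrak a)(y,\eta,t)=\int\sum_k\mathfrak a_k(z)\Psi^{\mathfrak c_k(z),\mathfrak c_{k+1}(z)}_{y,\eta,t}(z)\,dz.$$
Put $J_k(z)=(\mathfrak c_k(z),\mathfrak c_{k+1}(z))$, and take $\mathfrak a_k(z)=0$ when this interval is empty.

Call $k$ *active* at $(z,\eta,t)$ if the endpoints of $J_k(z)$ satisfy (1.2). Then $\eta\in J_k(z)$, so at most one index is active. For an active index, (1.2) and (2.1) give
$$t(\eta-\xi)\in\Theta\implies t|J_k(z)|\gtrsim1\ \text{ and }\ t|\mathfrak c_k(z)-\xi|\le C_0,\tag{3.1}$$
$$t(\eta-\xi)\in\Theta^{(i)}\implies\xi\in J_k(z).\tag{3.2}$$

For $1\le v\le\infty$, the auxiliary embedding is
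$$\mathbb M_v(\mathfrak a)(y,\eta,t)=\int\big\|\big(\mathfrak a_k(z)1_\Theta(t(\eta-\mathfrak c_k(z)))\big)_k\big\|_{\ell^v}W_t(z-y)\,dz.$$
We have $|A|\lesssim\mathbb M_\infty$. This remains true with an extra factor $(1+|z-y|/t)^{-1}$ in the integrand.

**Proposition 3.1** ([U]).

(a) *$\mu(\{\mathbb M_1(\mathfrak a)>\lambda\})\lesssim\lambda^{-1}\|\mathfrak a\|_{L^1(\ell^1)}$.*

(b) *Let $1\le v<2$. If $\mathbb M_v(\mathfrak a)\le\lambda$ outside a union $U$ of strips and tents, then $\|A(\mathfrak a)1_{\mathbb X\setminus U}\|_{S_m}\lesssim\lambda$.*

Part (a) is [U, Proposition 4.4] together with the reductions opening that section. Part (b) is [U, Proposition 5.1].

For $g\ge0$, let $K(g)$ be the union of the strips $D(x,3s)$ over all $B_s(x)\subset\{Mg>1\}$. This set increases with $g$. Considering the components of $\{Mg>1\}$, we see that
$$\nu(K(g))\lesssim|\{Mg>1\}|.\tag{3.3}$$
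If $(y,\eta,t)\notin K(g)$, then $B_{2t}(y)$ meets $\{Mg\le1\}$. Hence
$$W_t*g(y)\lesssim1\quad\text{outside }K(g).\tag{3.4}$$

**Lemma 3.2.** *Let $1<u<v<\infty$ and $\|\mathfrak a(z)\|_{\ell^u}\lesssim g(z)$ with $g\in L^1$. There are unions of tents $E_\lambda$, $\lambda\in2^{\mathbb Z}$, such that $\mathbb M_v(\mathfrak a)\lesssim\lambda$ outside $K(g)\cup E_\lambda$ and $\sum_\lambda\lambda^u\mu(E_\lambda)\lesssim\|g\|_1$.*

*Proof.* Where $g>0$, put $\rho_k=|\mathfrak a_k|/(\lambda g)$ and $\mathfrak b_k=g\min(\rho_k,\rho_k^v)$. Separate the entries with $\rho_k>1$, and apply Hölder's inequality to the others. This gives
$$\lambda^{-1}\mathbb M_v(\mathfrak a)\le\mathbb M_1(\mathfrak b)+(W_t*g)^{1/v'}\mathbb M_1(\mathfrak b)^{1/v}.$$
By (3.4), it suffices that $E_\lambda$ cover $\{\mathbb M_1(\mathfrak b)>1\}$. Proposition 3.1(a) allows $\mu(E_\lambda)\lesssim\int\sum_k\mathfrak b_k$. Finally, $\sum_\lambda\lambda^u\min(\rho_k,\rho_k^v)\lesssim(|\mathfrak a_k|/g)^u$, and the sum of this over $k$ is bounded. ∎

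## 4. A Bessel inequality

**Proposition 4.1.** $\|A(\mathfrak a)\|_{L^2(\mathbb X)}\lesssim\|\mathfrak a\|_{L^2(\mathcal B)}$.

We first prove this on one tent. We then distribute the pairs $(z,k)$ among tents so that each pair is charged only once.

### 4.1. Technical preliminaries

For a function $u$ on an ordered set, let
$$V(u)=\sup\sum_k|a_k||u(J_k)|,$$
where the supremum is over $\|a\|_{\mathcal B}\le1$ and finite families of non-overlapping intervals.

**Lemma 4.2.**

(a) *Disjointly supported sequences satisfy $\sum_i\|a^{(i)}\|_{\mathcal B}^2\le\|\sum_ia^{(i)}\|_{\mathcal B}^2$. In particular $\|a\|_{\ell^2}\lesssim\|a\|_{\mathcal B}$.*

(b) *$V(X|_{[0,1]})<\infty$ almost surely.*

(c) *$\|a\|_{\mathcal B}\lesssim\|a\|_{\ell^{2,w}}$ holds for $w<2$ and fails for $w=2$.*

*Proof.* Divide $[0,1]$ into intervals of lengths $\theta_i$ and use the $i$-th for $a^{(i)}$. Brownian scaling gives $\|\sum a^{(i)}\|_{\mathcal B}\ge\sum\sqrt{\theta_i}\|a^{(i)}\|_{\mathcal B}$. Optimizing proves (a).

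*A pathwise bound.* We use a form of the Besov–Orlicz regularity of $X$ [C]. Let $\zeta_{j,i}$ be $2^{j/2}$ times the oscillation of $X$ on $[i2^{-j},(i+2)2^{-j}]$. These variables have a common law with Gaussian tails. For fixed $j$ they are independent when $|i-i'|\ge2$. For small $c$, the averages $2^{-j}\sum_{0\le i<2^j}\exp(c\zeta_{j,i}^2)$ therefore have constant mean and variance $O(2^{-j})$. Their supremum $Z\ge1$ over $j\ge0$ is integrable.

Given finitely many disjoint $J_k\subset[0,1]$, let $\Lambda_j=\{k:2^{-j-1}<|J_k|\le2^{-j}\}$. For nonempty $\Lambda_j$ put
$$n_j=\#\Lambda_j,\qquad m_j=n_j2^{-j-2},\qquad\delta_j=2^{-j/2}\log^{1/2}(1/m_j).$$
Then $\sum m_j\le1/2$. At most two intervals from $\Lambda_j$ start in any dyadic interval of length $2^{-j}$. So the $i$-th largest of their increments is at most a constant times
$$2^{-j/2}\log^{1/2}(2^{j+1}Z/i)\lesssim Z\big(\delta_j+2^{-j/2}\log^{1/2}(n_j/i)\big).$$
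Since $\sum_j2^{-j}\sum_{i\le n_j}\log(n_j/i)\le2$, we obtain
$$\sum_k|a_k||X(J_k)|\lesssim Z\big(\|a\|_{\ell^2}+\Sigma(a)\big),\qquad\Sigma(a)=\sup\sum_j\delta_j\sum_{k\in\Lambda_j}|a_k|.\tag{4.1}$$
The last supremum is over all finite families of disjoint index sets $\Lambda_j$ with $\sum m_j\le1/2$.

*Proof of (b).* By (4.1) and (a), it suffices to show $\Sigma(a)\lesssim\|a\|_{\mathcal B}$. Fix the sets $\Lambda_j$. For dyadic $I\subset[0,1]$ with halves $I_\pm$, the variables $|I|^{-1/2}(X(I_-)-X(I_+))$ are independent standard Gaussians. Mark an interval of length $2^{-j}$ if the modulus of its variable exceeds the level that is exceeded with probability $m_j$. Mark none if $\Lambda_j$ is empty. One half of a marked interval has increment $\gtrsim\delta_j$.

Let $N_j$ count the maximal marked intervals of length $2^{-j}$. Since $\sum m_j\le1/2$, we have $\mathbb EN_j\ge n_j/8$. Also $\mathbb EN_j^2\le n_j^2$. The Paley–Zygmund inequality gives $\mathbb E\min(1,N_j/n_j)\gtrsim1$. Assign the largest $\min(N_j,n_j)$ of the numbers $|a_k|$, $k\in\Lambda_j$, to the corresponding halves. These halves are disjoint, so taking expectations gives $\|a\|_{\mathcal B}\gtrsim\sum_j\delta_j\sum_{\Lambda_j}|a_k|$.

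*Proof of (c).* Let $1<w<2$, and let $\Delta_k=\delta_j$ for $k\in\Lambda_j$. Since $\sqrt{n_j}\,\delta_j\lesssim m_j^{1/w'}$,
$$n^{-1/2}\kappa_n(\Delta)\lesssim\sum_jm_j^{1/w'}\min(n/n_j,n_j/n)^{1/2}.$$
Group the indices $j$ according to $2^l\le n_j<2^{l+1}$. Within a group $m_j\approx2^{l-j}$, so $\sum m_j^{1/w'}\lesssim(\sum m_j)^{1/w'}$. Young's inequality and (1.4) give $\|\Delta\|_{\ell^{2,w'}}\lesssim1$. Hence $\Sigma(a)\lesssim\|a\|_{\ell^{2,w}}$, and (4.1) proves the bound.

If the bound held for $w=2$, then (b) would give $X$ finite $2$-variation. This contradicts Lévy's theorem; see [T]. ∎

Let $E_j$ denote averaging over the dyadic intervals of length $2^j$.

**Lemma 4.3.** $\|V(j\mapsto E_jH)\|_{L^2(\mathbb R)}\lesssim\|H\|_2$.

*Proof.* We use the good-$\lambda$ method of [BG]. The process $Y(t)=V(X|_{[0,t]})$ is nondecreasing and left continuous, and $Y(t)$ has the law of $\sqrt t\,Y(1)$. Moreover, $V$ is subadditive over adjacent time intervals. Let $\tau$ be an integrable stopping time. The strong Markov property at $\inf\{t:Y(t)>\lambda\}$ gives
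$$\mathbb P\big(Y(\tau)>2\lambda,\ \tau\le\delta^2\lambda^2\big)\le\mathbb P(Y(1)>1/\delta)\,\mathbb P(Y(\tau)>\lambda).$$
By Lemma 4.2(b), the first factor on the right is below $1/8$ for small $\delta$. Integrating against $\lambda\,d\lambda$ over bounded ranges gives $\mathbb EY(\tau)^2\lesssim\mathbb E\tau$.

Now take $H$ real and restrict $j$ to a finite range. On each dyadic interval $I$ of the largest length, Skorokhod's embedding represents the centered martingale by $X$ at increasing stopping times. The last of them has expectation at most $|I|^{-1}\int_I|H|^2$. Sum over $I$ and use monotone convergence. ∎

### 4.2. Estimates on a single tent

The next proof follows the reduction to truncated singular integrals in [U, §5.2].

**Lemma 4.4.** *For every tent $T$, $\|A(\mathfrak a)\|_{L^2(T)}\lesssim\|\mathfrak a\|_{L^2(\mathcal B)}$.*

*Proof.* By modulation assume $\xi_T=0$. Write $\eta=\theta/t$, so that $d\eta\,dt=d\theta\,dt/t$, and fix $\theta\in\Theta$. Let $h(y,t)$ be bounded, compactly supported and of norm $1$ in $L^2(dy\,dt/t)$. By duality it suffices to bound $\int\sum_k|\mathfrak a_k||\Delta_k|$, where
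$$\Delta_k(z)=\iint h(y,t)\Psi^{\mathfrak c_k(z),\mathfrak c_{k+1}(z)}_{y,\theta/t,t}(z)\,dy\,\frac{dt}t.$$
Put
$$h_t^*=W_t*|h(\cdot,t)|,\qquad G^2=\int(h_t^*)^2\frac{dt}t,\qquad u_t=\int h(y,t)\Psi^{0,+\infty}_{y,\theta/t,t}\,dy.$$
Then $\|G\|_2\lesssim1$ and $|u_t|\lesssim h_t^*$. The spectrum of $u_t$ lies in $t^{-1}B_{b+\epsilon}(d)$, and $d>b+\epsilon$. So $H=\int u_t\,dt/t$ satisfies $\|H\|_2\lesssim1$ by Plancherel's theorem.

Fix $z$ and a large constant $C$. Consider the sets of scales
$$P_k=\{t:t|J_k|\ge C^{-1},\ t|\mathfrak c_k|\le C\},\qquad P_k'=\{t:t|J_k|>C,\ t|\mathfrak c_k|<1\}.$$
As the $J_k$ are disjoint, the $P_k$ have bounded overlap and the $P_k'$ are disjoint. The $k$-th packet vanishes for $t\notin P_k$, and $P_k\setminus P_k'$ has bounded $dt/t$ measure. On $P_k'$ the packet equals $\Psi^{\mathfrak c_k,+\infty}$, which differs from $\Psi^{0,+\infty}$ by $O(t|\mathfrak c_k|W_t(z-y))$. By Cauchy–Schwarz,
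$$\sum_k\Big|\Delta_k-\int_{P_k'}u_t\frac{dt}t\Big|^2\lesssim\sum_k\int_{P_k}(h_t^*)^2\frac{dt}t\lesssim G^2.$$

Let $\Upsilon$ be a Schwartz kernel whose multiplier is compactly supported and equals $1$ near $0$. Put $\Upsilon_j=\Upsilon_{0,2^j}$. For $\tau\in[2^j,2^{j+1})$, the location of the spectra gives
$$\Big|\int_\tau^\infty u_t\frac{dt}t-\Upsilon_j*H\Big|\lesssim\int_{t\approx2^j}h_t^*\frac{dt}t.$$
The square function $G'=(\sum_j|\Upsilon_j*H-E_jH|^2)^{1/2}$ satisfies $\|G'\|_2\lesssim\|H\|_2$ by [JSW, §3].

Intersect the $P_k'$ with a compact interval containing the scales of $h$. Those with both endpoints in one block $[2^j,2^{j+1})$ contribute $O(G)$ in $\ell^2$. Each block contains at most two endpoints of the others. Using Lemma 4.2(a) for the $\ell^2$ errors, we get
$$\sum_k|\mathfrak a_k||\Delta_k|\lesssim\|\mathfrak a(z)\|_{\mathcal B}\big(G+G'+V(j\mapsto E_jH)\big).$$
Lemma 4.3 completes the proof. ∎

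Say that $(z,k)$ is *attached* to $T$ if $k$ is active at some $(z,\eta,t)\in T$. By (3.1), this implies
$$z\in I_T,\qquad s_T^{-1}+|\mathfrak c_k(z)-\xi_T|\lesssim|J_k(z)|.\tag{4.2}$$

**Lemma 4.5.** *Let $U$ be a union of tents that includes $T_1,\dots,T_m$, and let $\mathbb M_\infty(\mathfrak a)\le\lambda$ outside $U$. Let $T$ be a tent. Suppose that every pair attached to $T$ with $\mathfrak a_k(z)\ne0$ is also attached to some $T_j$. Then*
$$\|A(\mathfrak a)\|_{L^2(T\setminus U)}^2\lesssim\lambda^2s_T.$$

*Proof.* Assume $\xi_T=0$. Write $I,s$ for $I_T,s_T$, and $I_j,\xi_j,s_j$ for the data of $T_j$. Only those $j$ with $I_j\cap I\ne\emptyset$ matter. Put
$$\tau_j=\min(s,s_j,|\xi_j|^{-1}),\qquad\sigma=\max_j\tau_j1_{I_j},$$
with $\sigma=0$ if there is no such $j$. By (4.2), every pair attached to $T$ with $\mathfrak a_k(z)\neq0$ has $|J_k(z)|\gtrsim1/\sigma(z)$.

Let $\mathfrak a'$ be the restriction of $\mathfrak a$ to the pairs attached to $T$ with $|\mathfrak c_k(z)|\sigma(z)\le C_0$. It has $O(1)$ nonzero entries at each $z$. Thus $\mathbb M_1(\mathfrak a')\lesssim\lambda$ outside $U$, and Proposition 3.1(b) gives the bound for $\mathfrak a'$.

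Let $\mathfrak a''=\mathfrak a-\mathfrak a'$. Suppose $z\in I$ contributes to $A(\mathfrak a'')$ at $(y,\eta,t)\in T$. Its active pair is then attached to $T$, so $t|\mathfrak c_k|\le C_0<\sigma(z)|\mathfrak c_k|$. Hence only points of $O_t=\{\sigma>t\}\cup(\mathbb R\setminus I)$ contribute, and on $T\setminus U$
$$|A(\mathfrak a'')|\lesssim\lambda\big(1+\operatorname{dist}(y,O_t)/t\big)^{-1}.\tag{4.3}$$

Consider first the points of $T\setminus U$ with $t<\sigma(y)$. Choose $j$ with $y\in I_j$ and $\sigma(y)=\tau_j$. Then $t\eta\in\Theta$ and $t(\eta-\xi_j)\notin\Theta$. This confines $\eta$ to a set of length at most $|\xi_j|\le1/\sigma(y)$. These points therefore have total measure at most $|I|$.

By (4.3), the other points contribute at most $C\lambda^2\int_0^s\#\partial O_t\,dt$. Go through the $I_j$ in order of decreasing $\tau_j$, and keep each one that is disjoint from those already kept. Every component of $\{\sigma>t\}$ contains a kept interval with $\tau_j>t$. The kept intervals are disjoint and $|I_j\cap2I|\ge\tau_j$. So $\int_0^s\#\partial O_t\,dt\le2s+2\sum_{\rm kept}\tau_j\lesssim s$. ∎

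### 4.3. Proof of Proposition 4.1

Truncating entrywise, we have $\mathbb M_\infty(\mathfrak a)\le C2^n+\mathbb M_1(\mathfrak a1_{|\mathfrak a|>2^n})$. Proposition 3.1(a) gives families of tents $\mathcal T_n$, $n\in\mathbb Z$, such that $\mathbb M_\infty(\mathfrak a)\lesssim2^n$ outside $\bigcup\mathcal T_n$ and
$$\sum_n4^n\sum_{T\in\mathcal T_n}s_T\lesssim\sum_n2^n\|\mathfrak a1_{|\mathfrak a|>2^n}\|_{L^1(\ell^1)}\lesssim\|\mathfrak a\|_{L^2(\ell^2)}^2.\tag{4.4}$$
Let $U_n$ be the union of the tents of levels greater than $n$. By (4.4), a point lies in tents of only finitely many positive levels. Hence every point where $A\ne0$ lies in $T\setminus U_n$ for some $n$ and some $T\in\mathcal T_n$.

Take any finite list $T_1,\dots,T_m$ of these tents, with levels $n_1\ge\dots\ge n_m$. The sets
$$\Omega_i=T_i\setminus(U_{n_i}\cup T_1\cup\dots\cup T_{i-1})$$
cover $\bigcup_i(T_i\setminus U_{n_i})$. Let $\mathfrak a^{(i)}$ be the restriction of $\mathfrak a$ to the pairs attached to $T_i$ and to no earlier tent in the list. Apply Lemma 4.4 to $\mathfrak a^{(i)}$ and Lemma 4.5 to $\mathfrak a-\mathfrak a^{(i)}$:
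$$\|A(\mathfrak a)\|_{L^2(\Omega_i)}^2\lesssim\|\mathfrak a^{(i)}\|_{L^2(\mathcal B)}^2+4^{n_i}s_{T_i}.$$
Sum over $i$ using Lemma 4.2(a) and (4.4), and let the list exhaust all the tents. ∎

## 5. Proof of Theorem 1.1

### 5.1. Sufficiency

**Proposition 5.1.** *Let $1<u\le2$ and $g(z)=\|\mathfrak a(z)\|_{\mathcal E_u}\in L^1$. Then*
$$\|A(\mathfrak a)1_{\mathbb X\setminus K(g)}\|_{L^u(S_m)}^u\lesssim\|g\|_1.$$

*Proof.* For $u<2$, combine Lemma 3.2 with Proposition 3.1(b), taking $v\in(u,2)$.

Let $u=2$, and apply Lemma 3.2 with $v=3$. Given a tent $T$, let $\mathfrak a^T$ be the restriction of $\mathfrak a$ to the pairs with $\xi_T\in J_k(z)$. By (3.2), $A(\mathfrak a)=A(\mathfrak a^T)$ on $T^{(i)}$. Also $\mathbb M_1(\mathfrak a^T)\le\mathbb M_3(\mathfrak a)$. By Proposition 3.1(b), the $S^1$ size of $A(\mathfrak a)$ outside $K(g)\cup E_\lambda$ is $O(\lambda)$. This handles $S^1$. By Lemma 2.2, it remains to show
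$$\|A(\mathfrak a)\|_{L^2(\mathbb X\setminus K(g))}^2\lesssim\|g\|_1.$$

Outside $\{Mg>1\}$ we have $g\le1$ almost everywhere, so Proposition 4.1 handles that part of $\mathfrak a$. We may thus assume that $\mathfrak a$ is supported on the components $I_j=B_{s_j}(x_j)$ of $\{Mg>1\}$. These satisfy $m_j:=\int_{I_j}g\le|I_j|$.

We use a random version of the mass projection of [U, Lemma 4.6]. Choose points $Z_j\in I_j$ with density $g/m_j$. For $z\in I_j$ set
$$\tilde{\mathfrak c}_k(z)=\mathfrak c_k(Z_j),\qquad\tilde{\mathfrak a}_k(z)=\frac{m_j}{|I_j|}\frac{\mathfrak a_k(Z_j)}{g(Z_j)}e^{i\mathfrak c_k(Z_j)(Z_j-z)},$$
and set $\tilde{\mathfrak a}=0$ elsewhere. Then $\|\tilde{\mathfrak a}\|_{L^2(\mathcal B)}^2\le\sum m_j$. By Proposition 4.1, the resulting embedded function $\tilde A$ satisfies $\|\mathbb E\tilde A\|_2^2\lesssim\|g\|_1$.

Put $\rho(z,t)=\min(s_j/t,t/s_j)$ for $z\in I_j$, and $\rho=0$ elsewhere. For $z,z'\in I_j$ and $(y,\eta,t)\notin D(x_j,3s_j)$,
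$$\big|e^{-ic_-z}\Psi^{c_-,c_+}_{y,\eta,t}(z)-e^{-ic_-z'}\Psi^{c_-,c_+}_{y,\eta,t}(z')\big|\lesssim\rho(z,t)W_t(z-y).$$
For $t\ge3s_j$ this follows from the mean value theorem and (1.2). Otherwise $|y-x_j|\ge3s_j$, and it follows from rapid decay. Consequently, outside $K(g)$,
$$|A-\mathbb E\tilde A|\lesssim\int\rho(z,t)\sum_{k\text{ active}}|\mathfrak a_k(z)|\,W_t(z-y)\,dz.$$
The inner sum has $L^2(d\eta)$ norm $O(t^{-1/2}g(z))$. Minkowski's inequality and (3.4) give
$$\int|A-\mathbb E\tilde A|^2d\eta\lesssim t^{-1}\big(W_t*(\rho g)(y)\big)^2\lesssim t^{-1}W_t*(\rho g)(y).$$
Integrate in $y$ and $t$, using $\int\rho(z,t)\,dt/t\le2$. ∎

Now let $u=\min(q',2)$ and $g=\|\mathfrak a\|_{\mathcal E_u}$. Consider a strip $D=D(x,s)\not\subset K(g)$, and put $\chi_D(z)=(1+|z-x|^2/s^2)^{-1}$. Since $B_s(x)$ meets $\{Mg\le1\}$, we have $\int g\chi_D\lesssim s$.

For $(y,\eta,t)\in D$, division of a packet by $\chi_D$ multiplies its profile by a quadratic polynomial with bounded coefficients. So on $D$, the function $A(\mathfrak a)$ is the embedding of $\chi_D\mathfrak a$ by another bounded family of truncated packets. Since $K(g\chi_D)\subset K(g)$, Proposition 5.1 gives $\|A1_{D\setminus K(g)}\|_{L^u(S_m)}^u\lesssim s$.

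Lemma 2.1, (3.3) and homogeneity now give
$$\nu\big(\|A\|_{\mathsf L^{q'}(S_m)}>C\tau\big)\lesssim|\{Mg>\tau\}|,\qquad\tau>0.$$
The Hardy–Littlewood maximal theorem yields (1.3) and the weak bound at $p'=1$.

### 5.2. Necessity

Assume (1.3), and let $p,q$ be the exponents conjugate to $p',q'$. We show that $\mathcal E$ dominates both $\ell^{q'}$ and $\mathcal B$. Use the packets
$$\chi(t(\eta-c_-))\,\gamma(t(c_+-\eta))\,\phi_{\eta,t}(z-y).$$
Here $\chi\in C_c^\infty(B_\epsilon(d))$ equals $1$ near $d$, and $\gamma$ is smooth, $0$ below $d'$ and $1$ above $d''$. The multiplier of $\phi$ is supported in $B_b$ and equals $1$ on $B_{b/2}$.

Fix a Schwartz function $\varphi\ne0$ with spectrum in $B_{b/8}$, and a small $\delta>0$. Put
$$H(y,\eta,t)=\varphi(y)\sum_{j=1}^nh_je^{i\omega_jy}1_{Q_j}(\eta,t),\qquad Q_j=\{t_j|\eta-\omega_j|<\delta,\ |t/t_j-1|<\delta\}.$$
With $R$ large, we use two configurations:

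- (I) $t_j=1$, $\omega_j=Rj+d$ and $\mathfrak c_k=Rk$.
- (II) $t_j=dR^{-j}$, $\omega_j=R^j$, $h_j=1$ and $\mathfrak c_k(z)\in R^{\mathbb Z+1/2}$.

In both, the factor $\chi\gamma$ equals $1_{J_k(z)}(\omega_j)$ on $Q_j$. Therefore
$$\iiint HA=4\delta^2\int\varphi(z)\sum_k\mathfrak a_k(z)\sum_{\omega_j\in J_k(z)}h_je^{i\omega_jz}\,dz.\tag{5.1}$$
Split $H=\sum_{m\ge0}H_m$, with $H_0$ supported on $|y|<1$ and $H_m$ on $2^{m-1}\le|y|<2^m$. Then $H_m$ is supported in $D(0,2^{m+1})$, and $|\varphi|\lesssim2^{-10m}$ on its support.

In case (I), remove the tent $T(0,\omega_j,2^{m+1})$ for each $j$ with $2^{-10m}|h_j|>\lambda$. What remains of $H_m$ has size $O(\lambda)$, because it is supported where $t\approx1$. Only strips with $s\gtrsim1$ meet this support. Hence $\|H_m\|_{L^p\mathsf L^q(S_e)}\lesssim2^{-8m}\|h\|_{\ell^q}$.

Given a finite sequence $a$, take $|\mathfrak a_k|=|a_k|1_{[0,1]}$ with suitable phases. Then (2.2), (1.3) and (5.1) give $\sum|a_kh_k|\lesssim\|h\|_{\ell^q}\|a\|_{\mathcal E}$. So $\|a\|_{\ell^{q'}}\lesssim\|a\|_{\mathcal E}$.

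In case (II), the scales of $H$ have $dt/t$ measure $O(n)$, so $\|H_m\|_{S_e}\lesssim2^{-10m}\sqrt n$. Also $H1_{D(x,s)}$ is supported in the single tent $T(x,0,s)$. Hence $\|H_m\|_{L^p\mathsf L^q(S_e)}\lesssim2^{-9m}\sqrt n$, uniformly in $R$.

At each $z\in[0,1]$, choose the stopping sequence, the order of the entries of $a$ and their phases so as to maximize the integrand in (5.1). We obtain
$$\int_0^1\max\sum_k|a_k|\Big|n^{-1/2}\sum_{j\in L_k}e^{iR^jz}\Big|\,|\varphi(z)|\,dz\lesssim\|a\|_{\mathcal E},$$
with the maximum over disjoint integer intervals $L_k\subset[1,n]$. We may choose $\varphi$ without zeros on $[0,1]$. By Weyl's criterion, as $R\to\infty$ the variables $e^{iR^jz}$ converge jointly in law to independent uniform points of the circle. Now let $n\to\infty$. Donsker's theorem for the real parts and Fatou's lemma give $\|a\|_{\mathcal B}\lesssim\|a\|_{\mathcal E}$. ∎

## 6. The energy embedding and the upper bound in Theorem 1.2

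### 6.1. Counting jumps

Take $\Theta=(-1,1)$, $\Theta^{(i)}=(-\beta,\beta)$ with $\beta=2^{-8}$, and $(d',d,d'')=(\frac14,\frac12,1)$. Let $b\le\beta/16$ and $\epsilon$ be sufficiently small. Let $\psi$ be a Schwartz kernel whose multiplier is $1$ on $B_b$ and is supported in $B_{2b}$. For Schwartz $f$ put $F(y,\eta,t)=f*\psi_{\eta,t}(y)$.

By [U, Lemma 3.1 and the proof of Lemma 3.3], there are left and right truncated packets with
$$\mathcal C_{(c_-,c_+)}f(z)=\iiint F(y,\eta,t)\big(\Psi^{c_-,c_+,l}_{y,\eta,t}+\Psi^{c_-,c_+,r}_{y,\eta,t}\big)(z)\,dy\,d\eta\,dt.\tag{6.1}$$
For kernels with sufficiently small spectrum, [DT, Theorem 5.1] states that
$$\|F\|_{L^{2,\infty}(S_e)}\lesssim\|f\|_2.\tag{6.2}$$
Apply this also to $F(y,\eta,\beta t)$, which comes from a dilate of $\psi$. It shows that $\{|F|>\lambda\}$ is covered by *interior parts* $T^{(i)}$ with $\sum s_T\lesssim\lambda^{-2}\|f\|_2^2$.

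Let $N_\lambda f(z)$ be the largest number of disjoint bounded intervals $J$ with $|\mathcal C_Jf(z)|>\lambda$.

**Lemma 6.1.** $\int N_\lambda f\lesssim\lambda^{-2}\|f\|_2^2$.

*Proof.* Let $\lambda=1$ and let $f$ be Schwartz. For $m\ge0$ choose families $\mathcal T_m$ with $\sum_{\mathcal T_m}s_T\lesssim4^{-m}\|f\|_2^2$ whose interior parts cover $\{|F|>2^m\}$. By (6.2), we may enlarge $\mathcal T_0$ so that $F$ has $S_e$ size at most $1$ outside its union. Put
$$\mathcal T=\bigcup_m\mathcal T_m,\qquad E=\bigcup_{\mathcal T}T,\qquad E^{(i)}=\bigcup_{\mathcal T}T^{(i)},\qquad\Gamma=E\setminus E^{(i)}.$$

By monotone convergence, restrict $z$ to a bounded set and the endpoints to a finite set. Choose measurably a largest disjoint family of intervals with $|\mathcal C_Jf(z)|>1$. Discard those containing $\xi_T$ for some $T\in\mathcal T$ with $z\in I_T$. The integral of the number discarded is at most $\sum|I_T|\lesssim\|f\|_2^2$.

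Let $\mathcal N<\infty$ be the integral of the number that remain. Encode them by a stopping sequence and by coefficients with $|\mathfrak a_k|\in\{0,1\}$. With suitable phases, (6.1) gives $\mathcal N\le\iiint|FA|$, where $A$ is the sum of the left and right embeddings. We split the integral into three regions, and use the elementary estimate
$$\iiint_T\int_{\mathbb R\setminus I_T}W_t(z-y)\,dz\,dy\,d\eta\,dt\lesssim s_T.\tag{6.3}$$

*Outside $E$.* By (6.2) and the size bound, $\|F1_{\mathbb X\setminus E}\|_{L^3(S_e)}^3\lesssim\|f\|_2^2$. Since $|\mathfrak a_k|\in\{0,1\}$, we have $\mathbb M_{7/4}\lesssim\min(\mathbb M_1,\mathbb M_1^{4/7})$. Proposition 3.1 then gives $\mu(\|A\|_{S_m}>\tau)\lesssim\mathcal N\min(\tau^{-1},\tau^{-7/4})$. So $\|A\|_{L^{3/2}(S_m)}\lesssim\mathcal N^{2/3}$. By (2.2), this region contributes $O(\|f\|_2^{2/3}\mathcal N^{2/3})$.

*On $E^{(i)}$.* Here $|F|\le\sum_m2^{m+1}\sum_{\mathcal T_m}1_{T^{(i)}}$. By (3.2) and the discarding rule, only points $z\notin I_T$ contribute to $A$ on $T^{(i)}$. By (6.3), the contribution is at most $C\sum_m2^m\sum_{\mathcal T_m}s_T\lesssim\|f\|_2^2$.

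*On $\Gamma$.* Proposition 4.1 and Lemma 4.2(c) give $\|A\|_2^2\lesssim\mathcal N$. We claim that $\|F\|_{L^2(\Gamma)}\lesssim\|f\|_2$. The argument is of the kind used for strongly disjoint trees in [LT]. It rests on the following observation:

(∗) If $(y,\eta,t)\in T\in\mathcal T$ and $(y',\eta',t')\in\Gamma$ satisfy $t'<\beta t/2$ and $|\eta-\eta'|<8b/t'$, then $y'\notin I_T$.

Indeed $t'|\eta'-\xi_T|<\beta$, so otherwise the second point would lie in $T^{(i)}$.

Write $F(P)=\langle f,\psi_P\rangle$ for $P=(y,\eta,t)$. For $t'\le t$,
$$|\langle\psi_P,\psi_{P'}\rangle|\lesssim W_t(y-y')\,1_{|\eta-\eta'|<4b/t'}.$$
Let $\Gamma_0\subset\Gamma$ be compact and put $Y=\int_{\Gamma_0}|F|^2$. Then $Y^2\le\|f\|_2^2\,\|\int_{\Gamma_0}F(P)\psi_P\,dP\|_2^2$. Expand the last square. The pairs with comparable scales contribute $O(Y)$ by Schur's test.

For the others, fix $P\in\Gamma\cap T$. Consider the points $P'\in\Gamma$ with $t'<\beta t/2$ and $|\eta-\eta'|<4b/t'$. By (∗), they have $y'\notin I_T$. Again by (∗), any two of them with the same $y'$ have comparable scales. For each $y'$ they therefore occupy a set of bounded $d\eta'dt'$ measure. Since $|F|\le1$ on $\Gamma$, (6.3) bounds the total by $C\sum s_T\lesssim\|f\|_2^2$. Thus $Y^2\lesssim\|f\|_2^2(Y+\|f\|_2^2)$, which proves the claim.

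Altogether $\mathcal N\lesssim\|f\|_2^{2/3}\mathcal N^{2/3}+\|f\|_2^2+\|f\|_2\mathcal N^{1/2}$. Hence $\mathcal N\lesssim\|f\|_2^2$. ∎

Put $\mathcal R_n=n^{-1/2}\mathcal K_n$. We have $\mathcal K_nf\le n\lambda+\sum_{m\ge0}2^{m+1}\lambda N_{2^m\lambda}f$. Taking $\lambda=\tau/\sqrt n$, Lemma 6.1 gives, uniformly in $n$,
$$|\{\mathcal R_nf>2\tau\}|\lesssim\tau^{-2}\|f\|_2^2.\tag{6.4}$$

### 6.2. Localization and exponential decay

**Lemma 6.2.** *Let $Q$ be an interval, $f\in L^2$ and $h=f1_{\mathbb R\setminus3Q}$. For $x,x'\in Q$,*
$$\mathcal R_nh(x)\le2\mathcal R_nh(x')+C\inf_QM_2f.$$

*Proof.* Normalize $\inf_QM_2f=1$. The number $\mathcal C_Jh(x)$ is the increment over $J$ of
$$u_x(\xi)=\frac1{2\pi i}\int h(y)\frac{e^{i\xi(x-y)}}{x-y}\,dy.$$
Write $u_x(\xi)=e^{i\xi(x-x')}u_{x'}(\xi)+\sum_{j\ge0}v_j(\xi)$. Here $v_j$ has the kernel $\frac1{x-y}-\frac1{x'-y}$, restricted to $2^j|Q|\le|x-y|<2^{j+1}|Q|$. Plancherel's theorem gives
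$$\|v_j\|_2\|v_j'\|_2\lesssim4^{-j},\qquad|Q|\,\|u_{x'}\|_2^2\lesssim1.$$
Increments satisfy $|v(J)|^2\lesssim\|v\|_{L^2(J)}\|v'\|_{L^2(J)}$. So $v_j$ has $2$-variation $O(2^{-j})$, and the $v_j$ together contribute $O(\sqrt n)$ to $\mathcal K_nh(x)$.

Let $u=u_{x'}$. For $J=(\xi,\xi')$, choose $\zeta\in J$ with $|J||u(\zeta)|^2\le\int_J|u|^2$. The increment of $e^{i(x-x')\cdot}u$ over $J$ has modulus at most
$$|u(\xi')-u(\zeta)|+|u(\zeta)-u(\xi)|+\Big(2|Q|\int_J|u|^2\Big)^{1/2}.$$
Sum over $n$ disjoint intervals and use $\mathcal K_{2n}\le2\mathcal K_n$. ∎

By (6.4), the average of $\mathcal R_n(f1_{3Q})$ over $Q$ is $O(\inf_QM_2f)$. Averaging Lemma 6.2 in $x'$ therefore gives
$$\sup_{Q\ni z}\ \sup_{x\in Q}\mathcal R_n(f1_{\mathbb R\setminus3Q})(x)\lesssim M(\mathcal R_nf)(z)+M_2f(z).$$
Since $M$ is bounded on $L^{2,\infty}$, this maximal truncation is of weak type $(2,2)$, uniformly in $n$.

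Lerner's theorem [L, Theorem 4.2] applies to any sublinear operator that is of weak type $(2,2)$ together with this truncation. For bounded compactly supported $f$ it gives, almost everywhere,
$$\mathcal R_nf\lesssim\sum_{Q\in\mathcal S}\Big(\frac1{|Q|}\int_Q|f|^2\Big)^{1/2}1_Q.$$
The family $\mathcal S$ is sparse: its intervals $Q$ contain pairwise disjoint subsets of measure at least $|Q|/6$.

Fix $2\le p<\infty$ and $q\ge2p$. Let $\mathcal S_m$ consist of the intervals whose quadratic average lies in $(2^{-m-1},2^{-m}]$. Their union $O_m$ has measure $O(2^{mp}\|f\|_p^p)$. For $g\ge0$, sparseness gives
$$\sum_{Q\in\mathcal S_m}\int_Qg\le6\int_{O_m}Mg\lesssim q\,|O_m|^{1/q}\|g\|_{q'}.$$
Only $m\ge0$ matters on $\{M_2f\le1\}$. Summing over $m$, we find that the $L^q$ norm of $\mathcal R_nf$ on that set is at most $C_pq\|f\|_p^{p/q}$. Hence
$$|\{\mathcal R_nf>eC_pq,\ M_2f\le1\}|\le e^{-q}\|f\|_p^p.$$
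Given any sequence $(n_j)_{j\ge1}$, apply this with $n=n_j$ and $q=2p+2\log j$, and sum. (For logarithmic bounds on maxima of sparse operators, compare [KL].) By homogeneity,
$$\Big\|\sup_j\frac{\mathcal R_{n_j}f}{\log(j+1)}\Big\|_{L^{p,\infty}}\lesssim_p\|f\|_p,\qquad2\le p<\infty.\tag{6.5}$$
Take $n_j=2^j$. Monotonicity of $\mathcal K_n$ in $n$ and Marcinkiewicz interpolation give Theorem 1.2(1). ∎

## 7. The lower bound in Theorem 1.2

We multiply many dilates of a polynomial that has coefficients of equal modulus, is almost unimodular, and occasionally has large partial sums. For large $m$ let
$$\Phi(x)=\frac1m\sum_{a,b=0}^{m-1}(-1)^be(ab/m)\,e\big((a+mb)x\big).$$
Without the signs $(-1)^b$, this is the polynomial of the Frank sequence, whose $L^4$ norm was studied by Schmidt [S]. Let $\Phi^*(x)$ be the largest modulus of a sum of terms of $\Phi(x)$ over an interval of frequencies. Note that $\int_0^1|\Phi|^2=1$.

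**Lemma 7.1.** *We have $\int_0^1|\Phi|^4\le1+Cm^{-1/2}$. Moreover, $\Phi^*>c\log m$ on a subset of $[0,1]$ of measure at least $m^{-1/8}$.*

*Proof.* Group the terms of $|\Phi|^2$ by the differences $\alpha,\beta$ of the two indices:
$$|\Phi(x)|^2=\sum_{|\alpha|,|\beta|<m}r_{\alpha,\beta}\,e((\alpha+m\beta)x).$$
Each coefficient is, up to a factor of modulus $m^{-2}$, a product of two geometric sums. Thus $r_{0,0}=1$, and $r_{\alpha,\beta}=0$ if exactly one index is zero. In the other cases,
$$|r_{\alpha,\beta}|=\frac{\sin^2(\pi\alpha\beta/m)}{m^2|\sin(\pi\alpha/m)\sin(\pi\beta/m)|}\lesssim\frac{(\alpha'\beta'/m)^{1/4}}{\alpha'\beta'},$$
where $\alpha',\beta'$ are the distances of $\alpha,\beta$ to $m\mathbb Z$. The squares of these coefficients sum to $O(m^{-1/2})$. Each integer has at most two representations $\alpha+m\beta$, and $0$ has only one. This proves the first assertion.

Let $H=\lfloor m^{1/8}\rfloor$ and $mx=-b_0+\frac12+\delta$, where $0\le b_0\le m/2$ is an integer and $|\delta|\le1/H$. Modulo $1$, these $x$ form a set of measure at least $1/H$. Summing first in $a$, the terms with $b_0\le b<b_0+H$ add up to
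$$(e(mx)-1)\,e(b_0\delta)\sum_{j=0}^{H-1}\frac{e(j\delta)}{m\big(e((j+\frac12+\delta)/m)-1\big)}.$$
Here $|e(mx)-1|\ge1$. The denominators are $2\pi i(j+\frac12+\delta)(1+O(H/m))$, and $e(j\delta)=1+O(j/H)$. So the sum over $j$ is $(2\pi i)^{-1}\log H+O(1)$. ∎

**Proposition 7.2.** *There are continuous functions $f_N$ supported in $[0,1]$, with $|f_N|\le1$, such that*
$$\big|\big\{x\in[0,1]:\max_{n\le N}\mathcal R_nf_N(x)\ge c\log\log N\big\}\big|\to1\qquad(N\to\infty).$$

*Proof.* Let $m=\lfloor\log N\rfloor$ and $L=\lfloor m^{1/4}\rfloor$, so that $m^{2L}\le N$ for large $N$. For an integer $R\ge m^2$ put
$$P_l(x)=\prod_{j=1}^l\Phi(R^jx),\qquad g=\varphi_RP_L,$$
where $\varphi_R$ is the Fejér mean of $1_{[0,1]}$ with spectrum in $[-R,R]$. The frequencies of $P_L$ are $2\pi\sum_jk_jR^j$ with digits $0\le k_j<m^2$. They are $2\pi R$-separated.

Fix $l$ and the digits $k_{l+1},\dots,k_L$. Let $k_l$ run through an interval realizing $\Phi^*(R^lx)$, and leave the lower digits free. This selects an interval of the spectrum of $g$. The $n=m^{2(L-l)}$ choices of the upper digits give disjoint intervals, and each choice has a coefficient of modulus $n^{-1/2}$. Hence
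$$\max_{n\le N}\mathcal R_ng(x)\ge|\varphi_R(x)|\max_{1\le l\le L}\Phi^*(R^lx)\,|P_{l-1}(x)|.\tag{7.1}$$

Let $x_1,\dots,x_L$ be independent and uniform on $[0,1]$. Then $Y_l=\prod_{j\le l}|\Phi(x_j)|^2$ is a martingale with
$$\mathbb E(Y_L-1)^2\le(1+Cm^{-1/2})^L-1\lesssim m^{-1/4}.$$
By Doob's inequality, $\min_lY_l>1/4$ with probability $1-o(1)$. Also $\max_l\Phi^*(x_l)>c\log m$ with probability at least $1-(1-m^{-1/8})^L=1-o(1)$.

As $R\to\infty$ with $N$ fixed, $(R^lx)_{l\le L}$ modulo $1$ converges in law to $(x_l)_{l\le L}$. Moreover, $\varphi_R\to1_{[0,1]}$ in $L^2$, and $|P_L|\le m^L$. So for $R$ large in terms of $N$, the right side of (7.1) exceeds $c'\log\log N$ on a subset of $[0,1]$ of measure $1-o(1)$. For such $R$ we also have
$$\|g-1_{[0,1]}P_L\|_2+\big\||P_L|-1\big\|_{L^2[0,1]}=o(1).$$
Thus there is a continuous $f_N$, supported in $[0,1]$ and bounded by $1$, with $\|g-f_N\|_2=o(1)$. By Theorem 1.2(1), $\max_{n\le N}\mathcal R_n(g-f_N)\le\frac12c'\log\log N$ outside a set of measure $o(1)$. ∎

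*Proof of Theorem 1.2(2).* Work in the Banach space of continuous functions supported in $[0,1]$. By lower semicontinuity, the sets
$$\mathcal F_j=\big\{f:|\{x\in[0,1]:\mathcal W_\omega f(x)\le j\}|\ge1/j\big\}$$
are closed. Let $f_0$ be smooth and $\delta>0$. On a subset of $[0,1]$ of measure $1-o(1)$,
$$\mathcal W_\omega(f_0+\delta f_N)\ge c\delta\,\frac{\log\log N}{\omega(N)}-\|\widehat{f_0}\|_1.$$
The right side is unbounded in $N$, so each $\mathcal F_j$ has empty interior. By Baire's theorem, some $f$ lies in none of them. ∎

**Remark 7.3.** Unlike the embedding, the operator has no optimal symmetric norm when $2\le p<\infty$. Suppose $\mathcal V^{\mathcal E}$ is of weak type $(p,p)$. By Theorem 1.2(2) with $\omega=1$, there are $n_j$ and $a^{(j)}$ with $\kappa_{n_j}(a^{(j)})>j\sqrt{n_j}\|a^{(j)}\|_{\mathcal E}$. The norm
$$\|a\|_{\mathcal E}+\sup_j\frac{\kappa_{n_j}(a)}{\sqrt{n_j}\log(j+1)}$$
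is then strictly stronger than $\mathcal E$. By (6.5), its variation is still of weak type $(p,p)$.

## 8. Proof of Theorem 1.3

*Sufficiency.* The case $r>\max(2,p')$ follows from (1.1) and the inclusions between Lorentz spaces. Let $r=p'>2$; we may assume $p<w<\infty$. Choose $1<s_0<p<s_1<\min(2,w)$. For $m\in\mathbb Z$ and $s\in\{s_0,s_1\}$ put
$$f_m=f1_{\{2^m\le|f|<2^{m+1}\}},\qquad G_{m,s}=2^{m(p/s-1)}\mathcal V^{s'}f_m.$$
The second bound in (1.1) and Hölder's inequality give
$$|\{G_{m,s}>\tau\}|\lesssim\tau^{-s}\|f_m\|_p^p,\qquad n^{-1/p}\mathcal K_nf_m\le(n2^{-mp})^{1/s-1/p}G_{m,s}.$$
Let $G_m=G_{m,s_0}+G_{m,s_1}$. For some $\delta>0$ we get $2^{-l/p}\mathcal K_{2^l}f\le\sum_m2^{-\delta|l-mp|}G_m$. By (1.4) and Schur's test, $\mathcal V^{p',w}f\lesssim(\sum_mG_m^w)^{1/w}$. Since $w>s_1$,
$$\Big|\Big\{\sum_mG_m^w>1\Big\}\Big|\le\sum_m\int\min(1,G_m^w)\lesssim\sum_m\|f_m\|_p^p=\|f\|_p^p.$$
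Weak type follows by homogeneity.

*Necessity.* In every other case, $\ell^{r,w}$ is contained in $\ell^{2,\infty}$ or in $\ell^{p',p}$. Theorem 1.2(2) with $\omega=1$ rules out the first space. To rule out the second, let
$$f(z)=\sum_{j=1}^NM_j^{1/p}\varphi(M_j(z-j))e^{i\omega_jz},\qquad M_j=(8N)^j.$$
Here $\widehat\varphi\in C_c^\infty$ equals $1$ on $[-1,1]$, and the $\omega_j$ are chosen so that the spectra are disjoint. By rapid decay, $\|f\|_p\lesssim N^{1/p}$.

Let $z\in[0,N]$, and consider the indices $j$ with $d_j=|z-j|\ge1$. The interval $B_{M_j}(\omega_j)$ contains $n_j=\lfloor2M_jd_j/\pi\rfloor$ disjoint intervals $J$ of length $\pi/d_j$. Each has $|\mathcal C_Jf(z)|=2M_j^{-1/p'}/d_j$. The $n_j$ grow at least by a factor $8$, so (1.4) gives
$$\mathcal V^{p',p}f(z)^p\gtrsim\sum_j\big(n_j^{1/p'}M_j^{-1/p'}/d_j\big)^p\approx\sum_jd_j^{-1}\gtrsim\log N.$$
This holds on a set of measure $N$, which contradicts weak type $(p,p)$. ∎

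## References

[AU] A. Amenta, G. Uraltsev, *Variational Carleson operators in UMD spaces*, arXiv:2003.02742.

[BG] D. Burkholder, R. Gundy, *Extrapolation and interpolation of quasi-linear operators on martingales*, Acta Math. 124 (1970).

[C] Z. Ciesielski, *Orlicz spaces, spline systems, and Brownian motion*, Constr. Approx. 9 (1993).

[DDU] F. Di Plinio, Y. Do, G. Uraltsev, *Positive sparse domination of variational Carleson operators*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 18 (2018).

[DT] Y. Do, C. Thiele, *$L^p$ theory for outer measures and two themes of Lennart Carleson united*, Bull. Amer. Math. Soc. 52 (2015).

[FK] A. Fragkos, B. Krause, *A Calderón–Zygmund approach to the discrete polynomial Carleson and Wiener–Wintner theorems*, arXiv:2612.43915.

[Fr] M. Fraccaroli, *Duality for outer $L^p_\mu(\ell^r)$ spaces and relation to tent spaces*, J. Fourier Anal. Appl. 27 (2021).

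[JSW] R. Jones, A. Seeger, J. Wright, *Strong variational and jump inequalities in harmonic analysis*, Trans. Amer. Math. Soc. 360 (2008).

[KL] G. Karagulyan, M. Lacey, *On logarithmic bounds of maximal sparse operators*, Math. Z. 294 (2020).

[L] A. Lerner, *On pointwise estimates involving sparse operators*, New York J. Math. 22 (2016).

[LT] M. Lacey, C. Thiele, *A proof of boundedness of the Carleson operator*, Math. Res. Lett. 7 (2000).

[OSTTW] R. Oberlin, A. Seeger, T. Tao, C. Thiele, J. Wright, *A variation norm Carleson theorem*, J. Eur. Math. Soc. 14 (2012).

[S] K.-U. Schmidt, *On a problem due to Littlewood concerning polynomials with unimodular coefficients*, arXiv:1302.2766.

[T] S. J. Taylor, *Exact asymptotic estimates of Brownian path variation*, Duke Math. J. 39 (1972).

[U] G. Uraltsev, *Variational Carleson embeddings into the upper 3-space*, arXiv:1610.07657.
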